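\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Picard theorem for minimal surfaces in mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a mean convex domain in $\R^3$, other than $\R^3$, a half-space or a slab, contains no parabolic minimal surface and is hyperbolic for the minimal metric. The same holds for every minimally convex domain in $\R^n$ that contains no affine $2$-plane. No curvature bound or regularity of the boundary is assumed.
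\end{abstract}
\maketitle

\section{Introduction}
By the strong half-space theorem of Hoffman and Meeks \cite{HM1990}, two disjoint properly immersed minimal surfaces in $\R^3$ are parallel planes. One would like to replace the properness of one surface by a condition on its conformal type. Recall that a surface is \emph{parabolic} if every positive superharmonic function on it is constant. The model case is a conformal harmonic map $\C\to\R^3$, whose image may be dense. Asking which sets such a map can omit is the analogue of Picard's problem for entire functions.

Neel \cite{Nee2009} proved that a non-flat parabolic minimal surface is at distance zero from every stochastically complete minimal surface. To obtain an actual intersection, some control of curvature has been needed. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL2019} showed that $\R^3$ is the only mean convex domain containing a complete non-flat minimal surface of finite total curvature. Bessa, Jorge and Pessoa \cite{BJP2021} proved a strong half-space theorem between a parabolic minimal surface and a complete one of bounded curvature; see also \cite{GLMM2022}. Forstneri\v c \cite{For2023} excluded parabolic minimal surfaces from mean convex domains whose boundary has a tubular neighborhood of uniform radius and is not flat near infinity.

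There is also a quantitative form of the problem. Forstneri\v c and Kalaj \cite{FK2024} attached to a domain $X\subset\R^n$ the \emph{minimal pseudometric}
\[
 g_X(x,v)=\inf\{1/r:\ r>0,\ f(0)=x,\ \partial_1f(0)=rv\},
\]
where $f$ runs over the conformal harmonic maps from the unit disc $\D$ to $X$. The domain is \emph{hyperbolic} if the path pseudodistance of $g_X$ is a distance. Drinovec Drnov\v sek and Forstneri\v c \cite{DF2023} proved that a convex domain is hyperbolic exactly when it contains no affine $2$-plane. For unbounded mean convex domains, these works leave the following open.

\begin{question}[cf.\ \cite{DF2023,For2023}]\label{q:Main}
Let $X\subset\R^3$ be a mean convex domain other than $\R^3$, a half-space or a slab, for instance one side of a non-flat properly embedded minimal surface. Is every conformal harmonic map $\C\to X$ constant? Is $X$ hyperbolic?
\end{question}

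We answer both parts affirmatively, in every dimension. Let $2\le m<n$ and $h\ge0$. A domain $X\subset\R^n$ with $C^2$ boundary is \emph{$(m,h)$-convex} if the sum of the $m$ smallest principal curvatures of $\partial X$ is at least $h$ everywhere. Here domains are connected, and balls have positive curvatures. For domains with arbitrary boundary we use the weak formulation \eqref{eq:Convex} below. We say \emph{minimally convex} for $(2,0)$-convex; in $\R^3$ this means mean convex.

\begin{theorem}\label{thm:Main}
For a minimally convex domain $X\subset\R^n$, $n\ge3$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is hyperbolic.
\item Every conformal harmonic map from a connected parabolic Riemann surface to $X$ is constant.
\item Every conformal harmonic map $\C\to X$ is constant.
\item $X$ contains no affine $2$-plane.
\end{enumerate}
For $n=3$ these conditions fail only for $\R^3$, half-spaces and slabs. In particular, a parabolic minimal surface in $\R^3$ meets every connected non-flat properly immersed minimal surface.
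\end{theorem}

We do not address the completeness of the minimal distance. Theorem \ref{thm:Main} rests on an inequality for the distance to the boundary, in which no feature of $X$ appears except $m$ and $h$. We write $\vec H$ for the trace of the second fundamental form.

\begin{theorem}\label{thm:Root}
Let $X\ne\R^n$ be an $(m,h)$-convex domain, and set $d=\dist(\cdot,\R^n\setminus X)$. Let $f:N^m\to X$ be a smooth isometric immersion with $|\vec H|\le h$. Then $u=(d\circ f)^{1/m}$ satisfies
\begin{equation}\label{eq:Root}
 \Delta_N u+\frac{h^2}{m^2}\,u\le0
\end{equation}
in the sense of distributions.
\end{theorem}

For $h=0$, the weaker statement with $\log d$ in place of $d^{1/m}$ goes back to Harvey and Lawson \cite{HL2013}. It does not combine with parabolicity, since $\log d$ is unbounded below. Theorem \ref{thm:Root} provides a universal exponent of the kind studied by Diederich and Forn\ae ss \cite{DF1977} for pseudoconvex domains. For $h>0$ it gives a version of the maximum principle at infinity of Ros and Rosenberg \cite{RR2010} for non-proper submanifolds of any dimension, see Corollary \ref{cor:CMC}.

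Our starting point is Ge's proof \cite{Ge2026} of a conjecture of Gromov on unbounded mean convex domains. He minimizes the square root of the distance between two boundary points plus a penalty, and compares the two mean curvatures by a second variation along matched frames. We allow an arbitrary penalty on $N$, so the minimizing segment may meet $N$ at any angle. To compensate, we move its two ends at different speeds. The best ratio of speeds yields the exponent $1/m$. A related matching of frames, with equal speeds, underlies Neel's coupling of Brownian motions \cite{Nee2009}. Once $\sqrt d$ is known to be superharmonic, we can translate a parabolic minimal surface through the whole domain, which forces the domain to split. Translating functions in place of surfaces gives hyperbolicity.

\section{Proof of the theorems}
We begin with the weak form of convexity, in the spirit of \cite{Whi2016}. Put $B=\R^n\setminus X$. We call $X$ $(m,h)$-convex if the following holds. Whenever $\rho$ is $C^2$ near a point $y\in B$, the restriction $\rho|_B$ has a local minimum at $y$, and $\nabla\rho(y)\ne0$, we have
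\begin{equation}\label{eq:Convex}
 \tr_Q\Hess\rho(y)\ge h|\nabla\rho(y)|\quad\text{for every $m$-plane }Q\perp\nabla\rho(y).
\end{equation}

A continuous function on an open subset of $\R^n$ is \emph{minimal plurisubharmonic} (MPSH) if its restriction to each affine $2$-plane is subharmonic. This is a local property. It is preserved by sums, maxima, convex increasing functions and mollification. A $C^2$ function $u$ is MPSH if and only if $\tr_P\Hess u\ge0$ for all $2$-planes $P$. If $f$ is conformal and harmonic with tangent plane $P$, then
\[
 \Delta(u\circ f)=|\partial_1f|^2\tr_P\Hess u.
\]
By mollification, $u\circ f$ is therefore subharmonic for every MPSH function $u$.

The first lemma shows that \eqref{eq:Convex} covers the usual notions. Case (c) includes the definition of minimal convexity used in \cite{ADFL2019}.

\begin{lemma}\label{lem:Examples}
Condition \eqref{eq:Convex} holds in each of the following cases.
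\begin{enumerate}[\rm(a)]
\item $\partial X$ is $C^2$ and its $m$ smallest principal curvatures have sum at least $h$.
\item $(m,h)=(2,0)$, and $X$ is a component of the complement of a properly immersed minimal surface in $\R^3$.
\item $(m,h)=(2,0)$, and $X$ has an MPSH exhaustion function.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$, $y$ and $Q$ be as in \eqref{eq:Convex}, normalized so that $\rho(y)=0$ and $\nu=\nabla\rho(y)$ is a unit vector. Necessarily $y\in\partial X$.

In case (a), $\nu$ is the outward normal of $X$. Since $\rho|_{\partial X}$ has a local minimum at $y$, the form $\Hess\rho$ dominates the second fundamental form on $T_y\partial X$.

In case (b), some sheet of the surface passes through $y$, and it lies in $B$. Its tangent plane is $Q$, and $\tr_Q\Hess\rho(y)$ is the Laplacian of $\rho$ on this sheet at a local minimum.

In case (c), suppose $\tr_Q\Hess\rho(y)<0$. Every traceless symmetric form on $Q$ is the second fundamental form at $y$ of a plane or a catenoid in $y+(Q\oplus\R\nu)$. Choose one that cancels the traceless part of $\Hess\rho|_Q$. We obtain a small closed minimal disc $D$ centered at $y$, with $\rho<0$ on $D\setminus\{y\}$. Near $y$ we have $\{\rho<0\}\subset X$. Hence for small $t>0$ the discs $D-t\nu$ lie in $X$, and their boundaries stay in a fixed compact subset of $X$. By the maximum principle, the exhaustion function is bounded above at the points $y-t\nu$. This is impossible as $t\to0$.
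\end{proof}

Now let $X$ and $f$ be as in Theorem \ref{thm:Root}. Fix $p\in N$ and a $C^2$ function $\phi$ near $p$ such that
\begin{equation}\label{eq:Touch}
 \phi\le d\circ f,\qquad \phi(p)=d(f(p))=:R>0.
\end{equation}
Let $y\in B$ be a point nearest to $f(p)$, and put $e=(f(p)-y)/R$. The penalized distance
\[
 F(q,z)=|f(q)-z|-\phi(q)
\]
is nonnegative for $q$ near $p$ and $z\in B$, and it vanishes at $(p,y)$. The first variation in $q$ shows that $\nabla\phi(p)$ is the projection of $e$ to $T_pN\subset\R^n$. We set
\[
 s=|\nabla\phi(p)|\in[0,1],\qquad c=\sqrt{1-s^2}.
\]
The part of $e$ normal to $N$ has length $c$, so
\begin{equation}\label{eq:Mean}
 \langle\vec H,e\rangle\le ch.
\end{equation}

Choose an orthonormal basis $v_1,\dots,v_m$ of $T_pN$ with $\nabla\phi(p)=sv_1$. Then $v_2,\dots,v_m$ are perpendicular to $e$. We match this basis with an orthonormal family $w_1,\dots,w_m$ in $e^\perp$ by requiring
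\begin{equation}\label{eq:Frames}
 v_1=cw_1+se,\qquad v_i=w_i\quad(i\ge2).
\end{equation}
If $c=0$, then $v_1=e$, and we take for $w_1$ any unit vector normal to $T_pN$.

\begin{lemma}\label{lem:Second}
For every $\mu>0$,
\begin{equation}\label{eq:Second}
 \Delta\phi(p)\le\frac{(c-\mu)^2+(m-1)(1-\mu)^2}{R}+(c-\mu^2)h.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be the span of the $w_i$. Define a linear map $L:\R^n\to T_pN$ by $Lw_i=v_i/\mu$ and $L|_{Q^\perp}=0$. The function
\[
 \rho(z)=F\big(\exp_pL(z-y),\,z\big)
\]
is $C^2$ near $y$, and $\rho|_B$ has a local minimum at $y$. Since the derivative of $F$ in $q$ vanishes at $(p,y)$, we have $\nabla\rho(y)=-e$. Thus \eqref{eq:Convex} applies to $\rho$ and $Q$.

Let $\mathrm{II}$ be the second fundamental form of $f$. The curve
\[
 a_i(t)=f(\exp_p(tv_i/\mu))-y-tw_i
\]
satisfies
\[
 a_i(0)=Re,\qquad a_i'(0)=\frac{v_i-\mu w_i}{\mu},\qquad a_i''(0)=\frac{\mathrm{II}(v_i,v_i)}{\mu^2}.
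\]
Differentiating $\rho(y+tw_i)=|a_i(t)|-\phi(\exp_p(tv_i/\mu))$ twice gives
\[
\begin{aligned}
 \mu^2\Hess\rho(w_i,w_i)
 &=\frac{|v_i-\mu w_i|^2-\langle v_i-\mu w_i,e\rangle^2}{R}\\
 &\quad+\langle \mathrm{II}(v_i,v_i),e\rangle-\Hess\phi(v_i,v_i).
\end{aligned}
\]
By \eqref{eq:Frames}, the numerator is $(c-\mu)^2$ for $i=1$ and $(1-\mu)^2$ for $i\ge2$. By \eqref{eq:Convex}, the sum of the left sides is at least $\mu^2h$. Together with \eqref{eq:Mean}, this is \eqref{eq:Second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Root}]
We optimize in $\mu$. Put
\[
 \sigma=\frac{c+m-1}{m}>0,\qquad \tau=\frac{hR}{m}\ge0.
\]
Then \eqref{eq:Second} reads
\[
 R\Delta\phi(p)\le c^2+m-1+m\tau c-2m\sigma\mu+m(1-\tau)\mu^2.
\]
Letting $\mu\to\infty$ shows that $\tau<1$. The choice $\mu=\sigma/(1-\tau)$ then gives
\begin{equation}\label{eq:Optimal}
 R\Delta\phi(p)\le\frac{m-1}{m}(1-c)^2+m\tau\Big(c-\frac{\sigma^2}{1-\tau}\Big).
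\end{equation}
For the first term, note that $(1-c)^2\le1-c^2=|\nabla\phi(p)|^2$. For the second, $m\ge2$ and the inequality of arithmetic and geometric means give
\[
 \sigma^2\ge\Big(\frac{1+c}{2}\Big)^2\ge(c+\tau)(1-\tau).
\]
So the second term in \eqref{eq:Optimal} is at most $-m\tau^2$. Therefore, at $p$,
\[
 \Delta\phi^{1/m}=\frac1m\phi^{\frac1m-2}\Big(\phi\Delta\phi-\frac{m-1}{m}|\nabla\phi|^2\Big)\le-\frac{h^2}{m^2}\phi^{1/m}.
\]
A $C^2$ function touching $u$ from below at $p$ is positive near $p$, and its $m$-th power satisfies \eqref{eq:Touch}. Hence \eqref{eq:Root} holds in the viscosity sense. For a linear elliptic operator with smooth coefficients, continuous viscosity supersolutions are distributional supersolutions \cite{Ish1995}.
\end{proof}

\begin{remark}
The exponent $1/2$ for surfaces cannot be increased. Let $r=(x_1^2+x_2^2)^{1/2}$, and let $X=\{r>\cosh x_3\}$ be the outside of a catenoid. Since $2-\sqrt{1-t^2}\ge\cosh t$ for $|t|\le1$, the open unit ball about $(2,0,0)$ lies in $X$. So $d=r-1$ on the flat annulus $\{x_3=0,\ 1<r<2\}$, and there
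\[
 \Delta d^\alpha=\alpha(r-1)^{\alpha-2}\Big(\alpha-\frac1r\Big).
\]
If $\alpha>1/2$, this is positive near $r=2$.
\end{remark}

\begin{corollary}\label{cor:CMC}
Under the assumptions of Theorem \ref{thm:Root}, the bottom of the Dirichlet spectrum of $N$ is at least $h^2/m^2$. In particular, if $h>0$, then $N$ is not parabolic, and it is not a complete manifold of subexponential volume growth.
\end{corollary}
\begin{proof}
The function $u$ is positive and locally Lipschitz. For $\eta\in C_c^\infty(N)$, test \eqref{eq:Root} with $\eta^2/u$ to get
\[
 \frac{h^2}{m^2}\int_N\eta^2\le\int_N\Big(\frac{2\eta}{u}\langle\nabla u,\nabla\eta\rangle-\frac{\eta^2}{u^2}|\nabla u|^2\Big)\le\int_N|\nabla\eta|^2.
\]
In both of the excluded cases, the bottom of the spectrum is zero.
\end{proof}

From now on, $X\ne\R^n$ is minimally convex. Applying Theorem \ref{thm:Root} to open subsets of affine planes, we find that
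\begin{equation}\label{eq:MPSH}
 -\sqrt d\ \text{ is MPSH on }X.
\end{equation}
This is the only property of $X$ used in the rest of the argument.

\begin{lemma}\label{lem:Split}
Let $N$ be a connected parabolic Riemann surface, and let $f:N\to X$ be conformal, harmonic and non-constant. Then there is a linear subspace $V$ with $\dim V\ge2$ such that $X+V=X$ and $f(N)$ lies in a translate of $V$.
\end{lemma}
\begin{proof}
Fix $p_0\in N$, put $f_0=f-f(p_0)$, and consider
\[
 U=\{x\in X:\ d(x+f_0(p))=d(x)\ \text{ for all }p\in N\}.
\]
This set is closed in $X$. If $x+f_0$ maps $N$ into $X$, then $\sqrt{d(x+f_0)}$ is a positive superharmonic function by \eqref{eq:MPSH}. It is therefore constant, and $x\in U$. This applies to $x=f(p_0)$. Since $d$ is $1$-Lipschitz, it also applies to every $x$ with $|x-x'|<d(x')$ for some $x'\in U$. So $U$ is nonempty and open, and hence $U=X$.

Let $a\in f_0(N)$. We have shown that $X+a$ is an open subset of $X$. It is also closed in $X$: if $x_j\in X$ and $x_j+a\to x\in X$, then
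\[
 d(x-a)=\lim d(x_j)=\lim d(x_j+a)=d(x)>0.
\]
Thus $X+a=X$. The translations preserving $X$ are those preserving $d$, so they form a closed subgroup of $\R^n$. Its identity component $V$ is a linear subspace, and it contains the connected set $f_0(N)\ni0$. As $f$ is conformal and non-constant, $\dim V\ge2$.
\end{proof}

We turn to hyperbolicity. Let $\mathcal B$ be the set of bounded MPSH functions on $X$. The next lemma shows that germs of such functions can be moved freely within $X$.

\begin{lemma}\label{lem:Transport}
Let $p\in X$.
\begin{enumerate}[\rm(a)]
\item If $0<4\delta\le d(p)$ and $u$ is a bounded MPSH function on $\{d>\delta\}$, then some function in $\mathcal B$ agrees with $u$ near $p$.
\item If $u\in\mathcal B$ and $q\in X$, then there is $\tilde u\in\mathcal B$ such that $\tilde u(p+z)=u(q+z)$ for all small $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $M>0$, the function $k=M(\sqrt{3\delta}-\sqrt d)$ is MPSH by \eqref{eq:MPSH}. If $M$ is large, then $k>\sup|u|$ where $d\le2\delta$, and $k<-\sup|u|$ near $p$. So $\max(u,k)$ on $\{d>\delta\}$ and $k$ on $\{0<d<2\delta\}$ agree on the overlap, and together they define the required function.

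(b) If $|q-p|<\delta:=d(p)/4$, apply (a) to $x\mapsto u(x+q-p)$. In general, join $q$ to $p$ by a path in $X$. Since $d$ has a positive lower bound on the path, finitely many such steps suffice.
\end{proof}

\begin{lemma}\label{lem:Strict}
Suppose $X$ contains no affine $2$-plane. For every $p\in X$ there is $\psi\in\mathcal B$, smooth near $p$, with $\tr_P\Hess\psi(p)>0$ for all $2$-planes $P$.
\end{lemma}
\begin{proof}
Let $W\subset\R^n$ be the span of all vectors $\nabla u(q)$, where $q\in X$ and $u\in\mathcal B$ is smooth near $q$. We claim that $\dim W^\perp\le1$.

The function $u_0=e^{-\sqrt d}$ belongs to $\mathcal B$. Its mollification $u_\delta$ at scale $\delta$ is smooth, bounded and MPSH on $\{d>\delta\}$. By Lemma \ref{lem:Transport}(a), we have $\nabla u_\delta\in W$ on $\{d\ge4\delta\}$. Letting $\delta\to0$, we see that $d$ is constant on every segment in $X$ with direction in $W^\perp$. A line with such a direction which meets $X$ can therefore never reach $\partial X$. So $X+W^\perp\subset X$, and the claim follows.

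By Lemma \ref{lem:Transport}(b), there are $\psi_1,\dots,\psi_k\in\mathcal B$, smooth near $p$, whose gradients at $p$ span $W$. For $\psi=\sum_je^{\psi_j}$ and any $2$-plane $P$,
\[
 \tr_P\Hess\psi(p)\ge\sum_je^{\psi_j(p)}\big|(\nabla\psi_j(p))^P\big|^2,
\]
where the superscript denotes projection to $P$. The right side is positive because $P\not\subset W^\perp$.
\end{proof}

The step from Lemma \ref{lem:Strict} to a derivative bound is Sibony's argument \cite{Sib1981}, which was adapted to minimal surfaces in \cite{DF2023}. We include it for completeness.

\begin{lemma}\label{lem:Schwarz}
Suppose $X$ contains no affine $2$-plane. For every $p\in X$ there are $r,C>0$ such that $|\partial_1f(0)|\le C$ for all conformal harmonic maps $f:\D\to X$ with $|f(0)-p|<r$.
\end{lemma}
\begin{proof}
Take $\psi$ from Lemma \ref{lem:Strict}. After multiplying it by a constant, we find $r\in(0,d(p)/3)$ such that $\psi$ is smooth on $\{|x-p|<3r\}$, with $\tr_P\Hess\psi\ge1$ there for all $P$. Fix a smooth function $\theta:(0,\infty)\to(-\infty,0]$ with $\theta(t)=\log(t/r)$ for $t\le r/2$ and $\theta(t)=0$ for $t\ge r$. We have
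\[
 \tr_P\Hess\log|x|=\frac{2(|x|^2-|x^P|^2)}{|x|^4}\ge0.
\]
Hence there is $\Lambda>0$, depending only on $\theta$, such that
\[
 G(x)=\theta(|x-x_0|)+\Lambda\psi(x)
\]
is MPSH on $X\setminus\{x_0\}$ whenever $|x_0-p|<r$. We set $G(x_0)=-\infty$.

Take $x_0=f(0)$; we may assume $\partial_1f(0)\ne0$. The function $G(f(\zeta))-\log|\zeta|$ is subharmonic on $\D\setminus\{0\}$. By conformality, it tends to
\[
 \log\frac{|\partial_1f(0)|}{r}+\Lambda\psi(x_0)
\]
as $\zeta\to0$, so it extends subharmonically to $\D$. Its upper limit as $|\zeta|\to1$ is at most $\Lambda\sup\psi$. The maximum principle gives
\[
 |\partial_1f(0)|\le r\exp\big(\Lambda(\sup\psi-\inf\psi)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If $X$ contains an affine $2$-plane, then $g_X$ vanishes on the vectors tangent to it, and (i), (ii) and (iii) all fail. Conversely, assume (iv). Then $X\ne\R^n$, and Lemma \ref{lem:Split} gives (ii), hence also (iii). By Lemma \ref{lem:Schwarz}, each point of $X$ has a neighborhood on which $g_X(x,v)\ge|v|/C$. This gives (i).

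Let $n=3$, and suppose that $X\ne\R^3$ contains a plane. By Lemma \ref{lem:Split}, $X$ is invariant under translations along this plane. Being connected, it is a half-space or a slab.

Finally, let $\Sigma\subset\R^3$ be a connected properly immersed minimal surface, and suppose that some connected parabolic minimal surface misses it. The latter lies in a component $X$ of $\R^3\setminus\Sigma$. By Lemma \ref{lem:Examples}(b), $X$ is minimally convex, and it violates (ii). So $X$ is a half-space or a slab, and $\Sigma\supset\partial X$ contains a plane. Some sheet of $\Sigma$ meets this plane in a set of positive area. By real analyticity and connectedness, $\Sigma$ is this plane.
\end{proof}

\end{document}
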